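\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
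\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Vanishing discount and viscosity without hyperbolicity]
{The critical vanishing discount and viscosity limit without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Hamilton--Jacobi equations on the torus whose discount and viscosity vanish at the same speed. For mechanical Hamiltonians, we prove convergence and identify the limit for every $C^2$ potential, with no condition on its wells. Convergence can fail for $C^{1,1}$ potentials. The result extends to all reversible Tonelli Hamiltonians, and to Tonelli Hamiltonians whose static classes have zero entropy and are partially hyperbolic with neutral center. The limit is expressed through the Ma\~n\'e potential and the trace of a Green bundle. In dimension one, we prove convergence for every Tonelli Hamiltonian and find a different selection rule for cycles of saddles.
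\end{abstract}

\maketitle

\section{Introduction}

We study Hamilton--Jacobi equations in which a discount term and a viscosity term tend to zero at the same speed. The model problem, on the flat torus $\T^n=\R^n/\Z^n$, is
\begin{equation}\label{eq:mech}
\ep v^\ep-\ep\Delta v^\ep+|Dv^\ep|^2=V\qquad\text{in }\T^n .
\end{equation}
Our only assumption on the potential is
\begin{equation}\label{eq:V}
V\in C^2(\T^n),\qquad \min_{\T^n}V=0 .
\end{equation}
The set of wells $\cA=\{V=0\}$ can be any nonempty closed set, and the rank of $D^2V$ may vary along it. Put
\[
\kappa(y):=\tr\left(\tfrac12D^2V(y)\right)^{1/2}\qquad\text{for }y\in\cA .
\]
With $L(x,q)=|q|^2/4+V(x)$, the critical Ma\~n\'e potential is
\begin{equation}\label{eq:d}
d(y,x):=\inf\left\{\int_0^TL(\gamma,\dot\gamma)\,dt:\ T>0,\ \gamma(0)=y,\ \gamma(T)=x\right\}.
\end{equation}

\begin{thm}\label{thm:mech}
Let $v^\ep$ solve \eqref{eq:mech}.
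\begin{enumerate}[{\rm(i)}]
\item If $V$ satisfies \eqref{eq:V}, then, uniformly for $x\in\T^n$,
\[
\lim_{\ep\to0}v^\ep(x)=\min_{y\in\cA}\{\kappa(y)+d(y,x)\}.
\]
\item For every $n$ there is $V\in C^{1,1}(\T^n)$, positive away from $0$ and with $|x|^2\le V\le4|x|^2$ near $0$, such that $v^\ep(0)$ has no limit.
\end{enumerate}
\end{thm}

\begin{rem}
The formula in (i) was found by Mitake, Ni and Tran \cite[Theorem 1.1]{MNT}, who proved it when $\cA$ is finite and $D^2V>0$ on $\cA$. Their lower bound uses the $C^2$ regularity of limit solutions near their local minima and an induction over the wells. Neither is available under \eqref{eq:V}. Part (ii) borrows from \cite{LTY} the idea of letting $V$ oscillate from scale to scale.
\end{rem}

Part (i) is a case of a theorem on Tonelli Hamiltonians. Let $H\in C^2(\T^n\times\R^n)$ be superlinear in $p$ with $H_{pp}>0$, and normalize it so that $H(x,Du)=0$ has a viscosity solution. For $\eta>0$ and $f\in C^2(\T^n)$, consider
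\begin{equation}\label{eq:main}
\eta\ep v^\ep-\ep\Delta v^\ep+H(x,Dv^\ep)=\ep f\qquad\text{in }\T^n .
\end{equation}
Let $L$ be the Lagrangian, let $d$ be given by \eqref{eq:d}, and let $\phi_t$ be the Hamiltonian flow. We write $\tA=\{(y,p(y)):y\in\cA\}$ for the Aubry set and $\cM$ for the set of Mather measures, that is, invariant probability measures on $\tA$. Functions and measures on $\cA$ are identified with those on $\tA$. The facts we need about these objects are listed in Appendix~\ref{app}.

Write $B[\xi]=\xi\cdot B\xi$ for a symmetric matrix $B$. The second variation of the action has density
\[
\cQ_z(\xi,\xi'):=H_{pp}(z)^{-1}[\xi'-H_{px}(z)\xi]-H_{xx}(z)[\xi].
\]
For $z\in\tA$, define the symmetric matrix $S(z)$ by
\begin{equation}\label{eq:S}
S(z)[\xi_0]:=\inf\left\{\int_{-T}^0\cQ_{\phi_tz}(\xi,\dot\xi)\,dt:\ T>0,\ \xi\in C^1,\ \xi(-T)=0,\ \xi(0)=\xi_0\right\}.
\end{equation}
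Its graph is the unstable Green bundle. Set $\kappa:=\tr S$, which agrees with the previous definition in the mechanical case, and
\[
v^*(x):=\inf_{\mu\in\cM}\int\left(d(y,x)+\frac{\kappa(y)+f(y)}{\eta}\right)d\mu(y).
\]

We call a compact invariant set $\Lambda\subset\tA$ \emph{simple} if the flow on $\Lambda$ has zero topological entropy and there is a continuous invariant splitting $\R^{2n}=E^s\oplus E^c\oplus E^u$ over $\Lambda$ such that, for some $a,C>0$ and uniformly on $\Lambda$,
\[
\|D\phi_t|_{E^s}\|+\|D\phi_{-t}|_{E^u}\|\le Ce^{-at}\quad(t\ge0),
\qquad
\|D\phi_t|_{E^c}\|\le e^{o(|t|)}\quad(|t|\to\infty).
\]
Any of the three bundles may be trivial. We use two alternative hypotheses.
\begin{enumerate}
\item[(A)] $H_p(x,0)=0$ for all $x\in\T^n$. This holds whenever $H(x,p)=H(x,-p)$.
\item[(B)] Every static class, lifted to $\tA$, is simple.
\end{enumerate}

\begin{thm}\label{thm:main}
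Let $v^\ep$ solve \eqref{eq:main}. For every Tonelli Hamiltonian, $\limsup_{\ep\to0}v^\ep\le v^*$. If {\rm(A)} or {\rm(B)} holds, then $v^\ep\to v^*$ uniformly on $\T^n$.
\end{thm}

\begin{rem}
Every equilibrium and every periodic orbit is simple, whether or not it is hyperbolic. So is a hyperbolic set of zero entropy. So is any compact invariant set whose invariant measures have only zero Lyapunov exponents, by \cite{SS} and Ruelle's inequality \cite{Ruelle}. Hypothesis (B) allows uncountably many classes and asks for no uniformity among them.

The closest earlier result is that of Iturriaga and S\'anchez Morgado \cite[Theorem 1(1)]{ISM}. They prove convergence for $C^3$ Lagrangians whose Aubry set is a finite union of hyperbolic equilibria and hyperbolic periodic orbits. On such an orbit $S$ is the Hessian of $d(y,\cdot)$, so Theorem~\ref{thm:main} contains their formula. By comparison, $\eta\ep$ may be replaced in \eqref{eq:main} by any $\lam_\ep$ with $\lam_\ep/\ep\to\eta$. When the discount dominates the viscosity, convergence for all Tonelli Hamiltonians is due to Wang and Zhang \cite{WZ}; the inviscid case is in \cite{DFIZ}.
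\end{rem}

\begin{rem}
We obtain the lower bound by differentiating $v^\ep$ in $\ep$. This reduces the problem to showing that $D^2v^\ep$ averages to $S$ along the optimal diffusion. If it did not, the noise would push the diffusion in an expanding direction of the backward flow, and a set of zero entropy has too few orbits to absorb these pushes.

Differentiation in $\ep$ and the $L^2$ bound on the Hessian come from the nonlinear adjoint method of Evans \cite{Evans}; see also \cite{TZ}. Testing against Mather measures is as in \cite{DFIZ}. The relations of Green bundles to Lyapunov exponents and to second derivatives of solutions are studied in \cite{Arnaud,AS}, and Section~\ref{sec:center} adapts that circle of ideas. The role of entropy in vanishing viscosity limits goes back to Anantharaman \cite{Ana}.
\end{rem}

The freedom to choose $\eta$ and $f$ gives information on the supercritical regime as well. Let $\kappa_*:=\inf_{\mu\in\cM}\int\kappa\,d\mu$.

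\begin{cor}\label{cor:super}
Assume {\rm(A)} or {\rm(B)}. Let $0<\lam_\ep=o(\ep)$, and let $u^\ep$ solve
\[
\lam_\ep u^\ep-\ep\Delta u^\ep+H(x,Du^\ep)=0\qquad\text{in }\T^n.
\]
Then $\lam_\ep u^\ep/\ep\to\kappa_*$ uniformly. If all weak limits of minimizing sequences for $\kappa_*$ are carried by the static class of one point $y_0$, then $u^\ep-u^\ep(y_0)\to d(y_0,\cdot)$ uniformly.
\end{cor}

For finitely many hyperbolic orbits, results of this type are in \cite{AIPSM,MNT,ISM}.

It is asked in the last remark of \cite{MNT} whether the critical limit exists for general convex Hamiltonians. We answer this for Tonelli Hamiltonians on the circle.

\begin{thm}\label{thm:1d}
Let $n=1$, $\eta=1$ and $f=0$. Then $v^\ep$ converges uniformly for every Tonelli Hamiltonian. The limit is $v^*$, except possibly when $\cA=\T$ and $\tA$ consists of hyperbolic equilibria $z_i=(x_i,p_i)$, $1\le i\le m$, and orbits connecting them. In that case, if $\pm a_i$ are the eigenvalues at $z_i$, with $a_i>0$, the limit is
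\[
\min\left\{v^*(x),\ \Big(\sum_{i}\frac1{a_i}\Big)^{-1}\sum_{i}\frac1{a_i}\left(d(x_i,x)-\frac{H_{px}(z_i)}{H_{pp}(z_i)}\right)\right\}.
\]
\end{thm}

For example, if $H=(p+2/\pi)^2-\sin^2(\pi x)$, then $v^\ep(0)\to0$ while $v^*(0)=\pi$. The Aubry set has zero entropy here, so the splitting condition cannot be removed from (B).

\subsection*{Organization of the paper}
Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:mech}, using a proposition on the limit of the Hessians that is proved in Section~\ref{sec:hess}. Section~\ref{sec:super} treats Corollary~\ref{cor:super}, and Section~\ref{sec:1d} treats Theorem~\ref{thm:1d}. Appendix~\ref{app} states the known results (W1)--(W5) that we use.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:mech}}\label{sec:main}

Throughout, $\lam=\eta\ep$, and $C,c>0$ are constants independent of $\ep$. A \emph{subsolution} is a subsolution of $H(x,Dw)=0$. Matrices carry the Euclidean norm.

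\subsection{Preliminary estimates}
Set
\[
b:=H_p(x,Dv^\ep),\qquad \cL:=\ep\Delta-b\cdot D,\qquad M:=D^2v^\ep .
\]
A classical solution is $C^3$ by the Schauder estimates, and then $\Delta v^\ep\in C^2$. Thus $M$ is $C^1$ with continuous Laplacian. By mollification, It\^o's formula and the maximum principle apply to $M$. Differentiating \eqref{eq:main} gives
\begin{equation}\label{eq:diff}
\cL Dv^\ep=H_x+\lam Dv^\ep-\ep Df,\qquad \cL M=\cR(M)+\lam M-\ep D^2f,
\end{equation}
where $\cR(B):=BH_{pp}B+BH_{px}+H_{px}^TB+H_{xx}$. Completing the square, for symmetric $B$,
\begin{equation}\label{eq:square}
2B\xi\cdot\xi'-\cR(B)[\xi]=\cQ(\xi,\xi')-H_{pp}^{-1}\big[\xi'-(H_{px}+H_{pp}B)\xi\big].
\end{equation}
If $w$ is a $C^{1,1}$ subsolution, let $w_\ep$ be its mollification at scale $\ep$. Then $|D^2w_\ep|\le C_w$ and $H(x,Dw_\ep)\le C_w\ep$, so convexity gives
\begin{equation}\label{eq:sub}
\cL(v^\ep-w_\ep)\le\lam v^\ep-\ep f-\ep\Delta w_\ep+H(x,Dw_\ep)\le\lam v^\ep+C_w\ep .
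\end{equation}

\begin{lem}\label{lem:bounds}
For small $\ep$, equation \eqref{eq:main} has a unique classical solution, and
\[
|v^\ep|+|Dv^\ep|+\ep|\Delta v^\ep|\le C,\qquad M\le CI .
\]
Moreover,
\begin{equation}\label{eq:test}
\int(\eta v^\ep-f)\,d\mu\le\int\Delta v^\ep\,d\mu\qquad\text{for all }\mu\in\cM,
\end{equation}
and $Dv^\ep(x_\ep)\to p(y)$ whenever $x_\ep\to y\in\cA$.
\end{lem}

\begin{proof}
Choose $R$ with $\{H\le1\}\subset\{|p|<R\}$. Modify $H$ in $\{|p|>R\}$ to get a Tonelli Hamiltonian that is quadratic and independent of $x$ for large $|p|$. We first work with this Hamiltonian. The first equation in \eqref{eq:diff}, at a maximum of $|Dv^\ep|$, gives $|Dv^\ep|\le C$, and a classical solution exists by the continuity method. At a maximum of $M(x)[e]$ over $x\in\T^n$ and $|e|=1$, the vector $e$ is an eigenvector of $M(x)$. The second equation in \eqref{eq:diff} then gives $M\le CI$.

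For $\mu\in\cM$, convexity, invariance and (W2) give
\[
\int H(x,Dv^\ep)\,d\mu\ge\int\big(H_p\cdot Dv^\ep-p\cdot H_p+H\big)\,d\mu=0,
\]
which is \eqref{eq:test}. Hence $\min\lam v^\ep\le C\ep$. By (W4) and \eqref{eq:sub}, at a minimum of $v^\ep-w_\ep$ we have $\lam v^\ep\ge-C\ep$. With the Lipschitz bound, $|\lam v^\ep|\le C\ep$. The equation now gives $\ep|\Delta v^\ep|\le C$ and $H(x,Dv^\ep)\le C\ep$. So $|Dv^\ep|<R$, and $v^\ep$ solves the original equation. Uniqueness follows from the maximum principle.

Any uniform limit $v^0$ of $v^\ep$ is a subsolution. By uniform semiconcavity, any corresponding limit of $Dv^\ep(x_\ep)$ is a supergradient of $v^0$ at $y$. It equals $p(y)$ by (W1).
\end{proof}

Let $X$ be the diffusion $dX_t=-b(X_t)\,dt+\sqrt{2\ep}\,dW_t$, whose generator is $\cL$. Put
\[
Z_t:=(X_t,Dv^\ep(X_t)),\qquad \Sigma:=\begin{pmatrix}I\\M\end{pmatrix},\qquad M_t:=M(X_t),\qquad\Sigma_t:=\Sigma(X_t).
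\]
With $\mathcal X=(H_p,-H_x)$, equation \eqref{eq:diff} gives
\begin{equation}\label{eq:Z}
dZ_t=\big(-\mathcal X(Z_t)+O(\ep)\big)\,dt+\sqrt{2\ep}\,\Sigma_t\,dW_t .
\end{equation}
Differences of points on such paths are taken in the universal cover.

\begin{lem}\label{lem:ito}
Fix $T>0$ and $\xi\in C^1([-T,0];\R^n)$. For any initial law,
\begin{equation}\label{eq:close}
\E\int_0^T|M_t|^2dt+\frac1\ep\,\E\sup_{t\le T}|Z_t-\phi_{-t}Z_0|^2\le C_T\big(1+\E|\Delta v^\ep(X_0)|\big),
\end{equation}
and
\begin{multline}\label{eq:second}
\E\Big(M_0[\xi(0)]-M_T[\xi(-T)]\Big)\\
\le\E\int_0^T\Big(\cQ_{Z_t}\big(\xi(-t),\dot\xi(-t)\big)+C_\xi\ep(1+|M_t|)\Big)dt .
\end{multline}
\end{lem}

\begin{proof}
The trace of \eqref{eq:diff} gives
\begin{equation}\label{eq:bochner}
\cL\Delta v^\ep\ge c|M|^2-C .
\end{equation}
Since $\Delta v^\ep\le C$, It\^o's formula bounds the first term in \eqref{eq:close}. The second is then bounded by \eqref{eq:Z} and the inequalities of Doob and Gronwall. For \eqref{eq:second}, apply It\^o's formula to $M_t[\xi(-t)]$ and use \eqref{eq:diff} and \eqref{eq:square}.
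\end{proof}

\subsection{Upper bound}
Write $F:=(\kappa+f)/\eta$.

\begin{prop}\label{prop:upper}
Every uniform limit $v^0$ of a sequence $v^{\ep}$, $\ep\to0$, satisfies $\int v^0d\mu\le\int F\,d\mu$ for all $\mu\in\cM$, and $v^0\le v^*$.
\end{prop}

\begin{proof}
Fix $z=(y,p(y))\in\tA$ and start $X$ at $y$. By Lemma~\ref{lem:bounds}, $Z_0\to z$, and the equation gives $\ep\Delta v^\ep(y)\to H(z)=0$. By \eqref{eq:close}, $\ep\,\E\int_0^T|M_t|^2dt\to0$, and $Z_t\to\phi_{-t}z$ in probability, uniformly on $[0,T]$. Applying \eqref{eq:second} to the curves in \eqref{eq:S}, we get $\limsup M(y)[\xi_0]\le S(z)[\xi_0]$. Hence $\limsup\Delta v^\ep(y)\le\kappa(y)$.

Since $\Delta v^\ep\le C$, Fatou's lemma and \eqref{eq:test} prove the first claim. For the second, integrate $v^0(x)\le v^0(y)+d(y,x)$ against $d\mu(y)$.
\end{proof}

\subsection{Lower bound}
Fix $x_0\in\T^n$. For $K\ge1$, define the probability measures
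\[
\theta_K:=K\lam\int_0^\infty e^{-K\lam t}\,\mathrm{Law}(X_t\mid X_0=x_0)\,dt,\qquad\theta:=\theta_1 .
\]
Clearly $\theta_K\le K\theta$, and
\begin{equation}\label{eq:adj}
\int\cL\varphi\,d\theta_K=K\lam\left(\int\varphi\,d\theta_K-\varphi(x_0)\right).
\end{equation}
By the Markov property,
\begin{equation}\label{eq:stat}
\text{if $X_0$ has law $\theta_K$, then}\quad\mathrm{Law}(X_t)\le e^{K\lam t}\theta_K .
\end{equation}
Take $\varphi=\Delta v^\ep$ in \eqref{eq:adj} and use \eqref{eq:bochner}. Then take $\varphi=v^\ep$ and use $\lam v^\ep-\cL v^\ep=L(x,b)+\ep f$. This gives
\begin{equation}\label{eq:L2}
\int|M|^2d\theta\le C,\qquad\left|\int L(x,b)\,d\theta\right|\le C\ep .
\end{equation}

Lift these measures to phase space by $x\mapsto(x,Dv^\ep(x))$. Every sequence $\ep\to0$ has a subsequence along which
\begin{equation}\label{eq:limits}
v^\ep\to v^0,\qquad\theta\rightharpoonup\mu,\qquad\theta_K\rightharpoonup\mu_K,\qquad M\theta\rightharpoonup\bar M\mu,
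\end{equation}
where $\bar M\in L^2(\mu)$ by \eqref{eq:L2}. The measures $\mu$ and $\mu_K$ are invariant by \eqref{eq:close}, \eqref{eq:stat} and \eqref{eq:L2}. Also, $\mu$ has zero action and $\mu_K\le K\mu$. Thus $\mu,\mu_K\in\cM$ by (W2).

The next proposition is proved in Section~\ref{sec:hess}.

\begin{prop}\label{prop:hess}
Under {\rm(A)} or {\rm(B)}, we have $\bar M=S$ $\mu$-almost everywhere.
\end{prop}

\begin{prop}\label{prop:lower}
Under {\rm(A)} or {\rm(B)}, we have $\liminf_{\ep\to0}v^\ep(x_0)\ge v^*(x_0)$.
\end{prop}

\begin{proof}
By the triangle inequality, $v^*$ is a subsolution. An ergodic $\mu'\in\cM$ is carried by one static class, so $\iint d(y,x)\,d\mu'(y)\,d\mu'(x)=0$ and $\int v^*d\mu'\le\int F\,d\mu'$. By ergodic decomposition, the last inequality holds for all $\mu'\in\cM$. In view of (W4), it suffices to fix a $C^{1,1}$ subsolution $w\le v^*$ and show that
\[
\Phi(\ep):=v^\ep(x_0)-w(x_0)
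\]
satisfies $\liminf_{\ep\to0}\Phi(\ep)\ge0$.

By the implicit function theorem in $W^{2,r}$, $r>n$, the map $\ep\mapsto v^\ep$ is $C^1$, and
\[
(\lam-\cL)\partial_\ep v^\ep=\Delta v^\ep+f-\eta v^\ep .
\]
Hence, by \eqref{eq:adj},
\[
\ep\Phi'(\ep)=\int\left(\frac{\Delta v^\ep+f}{\eta}-v^\ep\right)d\theta .
\]
Fix $K>1$ and a sequence as in \eqref{eq:limits}. By Proposition~\ref{prop:hess}, $\ep\Phi'(\ep)\to\int(F-v^0)\,d\mu$. The measure $(K\mu-\mu_K)/(K-1)$ belongs to $\cM$, so Proposition~\ref{prop:upper} gives
\[
K\int(F-v^0)\,d\mu\ge\int(F-v^0)\,d\mu_K\ge\int(w-v^0)\,d\mu_K .
\]
On the other hand, \eqref{eq:sub} and \eqref{eq:adj} give
\[
\int(v^0-w)\,d\mu_K\le v^0(x_0)-w(x_0)+\frac{C_w}{K},
\]
with $C_w$ independent of $K$ and of the sequence. Therefore
\[
\liminf_{\ep\to0}\big(K\ep\Phi'(\ep)+\Phi(\ep)\big)\ge-\frac{C_w}K .
\]
The expression in parentheses equals $K\ep^{1-1/K}(\ep^{1/K}\Phi)'$, and $\Phi$ is bounded. Integrating from $0$ to $\ep$, we find $\liminf\Phi\ge-C_w/K$. Now let $K\to\infty$.
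\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower}, with the uniform Lipschitz bound, prove Theorem~\ref{thm:main}.

\subsection{Mechanical Hamiltonians}
Under (A), constants are subsolutions. By (W1) and (W2),
\begin{equation}\label{eq:AA}
\tA=\{(y,0):H(y,0)=0\},
\end{equation}
and all these points are equilibria.

\begin{proof}[Proof of Theorem {\rm\ref{thm:mech}}]
(i) The Hamiltonian $|p|^2-V$ satisfies (A), and $\cM$ consists of all probability measures on $\{V=0\}\times\{0\}$. At a well, $\cQ\ge0$, so $S\ge0$. By (W5), $2S^2=D^2V$. Hence $S=(D^2V/2)^{1/2}$, and Theorem~\ref{thm:main} applies.

(ii) Let $a_j=1$ for odd $j$ and $a_j=2$ for even $j$. Take a smooth $V_1$, positive away from $0$ and equal to $|x|^2$ in $B(0,r_0)$. Take a smooth $\vartheta$ with $\one_{B(0,1/2)}\le\vartheta\le\one_{B(0,1)}$, and define
\[
V_{j+1}:=V_j+(a_{j+1}^2-a_j^2)|x|^2\vartheta(x/r_j),\qquad r_j\le r_{j-1}/2 .
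\]
Then $V_j=a_j^2|x|^2$ in $B(0,r_{j-1}/2)$. Given $V_j$, use (i) to choose $\ep_j<1/j$ such that the solution $v_j$ of \eqref{eq:mech} with data $(V_j,\ep_j)$ satisfies $|v_j(0)-na_j|<1/8$. Then choose $r_j$ with $3r_j^2<\ep_j/8$.

The Hessians $D^2V_j$ are uniformly bounded, so $V=\lim V_j$ is $C^{1,1}$. It satisfies $|x|^2\le V\le4|x|^2$ in $B(0,r_0)$ and $|V-V_j|\le3r_j^2$. By comparison, $|v^{\ep_j}(0)-na_j|<1/4$ for all $j$.
\end{proof}

\section{The limit of the Hessians}\label{sec:hess}

We now prove Proposition~\ref{prop:hess}. In this section $\ep\to0$ along a sequence as in \eqref{eq:limits}, and $X_0$ has law $\theta$. Put $T_\ep:=\ep^{-1/4}$. By \eqref{eq:stat}, the law of $X_t$ is $\varrho_t\theta$, where
\begin{equation}\label{eq:density}
0\le\varrho_t\le2,\qquad\int|\varrho_t-1|^2d\theta\le e^{\lam t}-1=o(1)\qquad\text{uniformly for }t\le T_\ep .
\end{equation}

\subsection{A Riccati inequality}
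Let $J_t(z)$ be the fundamental matrix of $\dot\xi=(H_{px}+H_{pp}S)(\phi_tz)\xi$. By (W5), $J_t(z)\xi$ is the first component of $D\phi_t(z)(\xi,S(z)\xi)$. By (W5) and \eqref{eq:square}, along each orbit in $\tA$ and for every $C^1$ curve $\xi$,
\begin{equation}\label{eq:Sid}
\frac d{dt}S[\xi]=\cQ(\xi,\dot\xi)-H_{pp}^{-1}\big[\dot\xi-(H_{px}+H_{pp}S)\xi\big].
\end{equation}

\begin{lem}\label{lem:riccati}
Let $P:=S-\bar M$. For $\mu$-almost every $z$, we have $0\le P(z)\le CI$ and
\begin{equation}\label{eq:growth}
J_1(z)^TP(\phi_1z)J_1(z)\ge P(z)+cP(z)^2 .
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{eq:second} holds for each starting point, so we may insert a continuous weight $\psi(Z_0)\ge0$. By \eqref{eq:close}, \eqref{eq:L2} and \eqref{eq:density},
\[
\E\,\psi(Z_0)M_T=\E\,\psi(\phi_TZ_T)M_T+o(1)\longrightarrow\int(\psi\circ\phi_T)\bar M\,d\mu=\int\psi\,(\bar M\circ\phi_{-T})\,d\mu .
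\]
The other terms converge by \eqref{eq:limits} and \eqref{eq:close}. Since $\psi$ is arbitrary and $C^1$ is separable, for almost every $z$, all integers $T\ge1$ and all $\xi\in C^1$,
\begin{equation}\label{eq:dom}
\bar M(z)[\xi(0)]-\bar M(\phi_{-T}z)[\xi(-T)]\le\int_{-T}^0\cQ_{\phi_tz}(\xi,\dot\xi)\,dt .
\end{equation}
Taking $\xi(-T)=0$ and letting $T\to\infty$ gives $P\ge0$.

Next use \eqref{eq:dom} and \eqref{eq:Sid} on the orbit from $z$ to $\phi_1z$, with $\xi(t)=J_t(z)(\xi_0+(1-t)e)$. Subtracting, we get
\[
P(z)[\xi_0+e]\le P(\phi_1z)[J_1(z)\xi_0]+C|e|^2\qquad\text{for all }\xi_0,e\in\R^n .
\]
The choice $\xi_0=0$ gives $P\le CI$. The choice $e=C^{-1}P(z)\xi_0$ gives \eqref{eq:growth}.
\end{proof}

\subsection{A slow variable}
Under (A), let $\chi$ be the identity map of $\T^n$. Under (B), define $\chi:\T^n\to C(\cA)$ by
\[
\chi(x):=\big(d(x,y)+d(y,x)\big)_{y\in\cA}.
\]
In both cases $\chi$ is continuous and $Y:=\chi(\T^n)$ is a compact metric space. For $y\in\chi(\cA)$, the fiber $\chi^{-1}(y)$ is contained in $\cA$ and lifts to a simple set $\Lambda_y\subset\tA$. Indeed, $\Lambda_y$ is one equilibrium under (A), by \eqref{eq:AA}, and one static class under (B), by (W3).

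\begin{lem}\label{lem:slow}
We have $\sup_{t\le T_\ep}\dist(\chi(X_t),\chi(X_0))\to0$ in probability.
\end{lem}

\begin{proof}
Under (A), $L(x,q)\ge c|q|^2$ for bounded $q$. So $\int|b|^2d\theta\le C\ep$ by \eqref{eq:L2}, and
\[
\E\sup_{t\le T_\ep}|X_t-X_0|\le C\sqrt\ep\,T_\ep\longrightarrow0 .
\]

Under (B), let $w$ be a $C^{1,1}$ subsolution and $\varphi=v^\ep-w_\ep$. By \eqref{eq:sub} and \eqref{eq:adj}, $\cL\varphi\le C_w\ep$ and $|\int\cL\varphi\,d\theta|\le C_w\ep$. Hence $\int|\cL\varphi|\,d\theta\le C_w\ep$. By It\^o's formula and \eqref{eq:density},
\[
\E\sup_{t\le T_\ep}|\varphi(X_t)-\varphi(X_0)|\le C_w\big(\ep T_\ep+\sqrt{\ep T_\ep}\big)\longrightarrow0 .
\]
Subtracting two such estimates, we see that the oscillation of $(w_1-w_2)(X_t)$ on $[0,T_\ep]$ tends to $0$ in probability for any two $C^{1,1}$ subsolutions. By (W4), this holds for any two subsolutions. Take $w_1=d(y,\cdot)$ and $w_2=-d(\cdot,y)$. Since $d$ is Lipschitz, finitely many $y$ determine $\chi$ up to any given error, and the lemma follows.
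\end{proof}

\subsection{The stable directions}
Let $\hat\mu:=\chi_\#\mu$ and $\bar\Sigma:=\binom{I}{\bar M}$. Passing to a further subsequence, define a finite measure $\nu\ge\hat\mu$ on $Y$ by
\[
\int\psi\,d\nu:=\lim\E\left[\psi(\chi(X_0))\int_0^\infty e^{-t}|\Sigma_t|^2dt\right],\qquad\psi\in C(Y).
\]
The total masses are bounded by \eqref{eq:stat} and \eqref{eq:L2}. The following lemma is the only place where entropy is used.

\begin{lem}\label{lem:stable}
Fix $y\in\chi(\cA)$. Let $\Pi$ be a continuous matrix-valued function on $\T^n\times\R^n$ that coincides on $\Lambda=\Lambda_y$ with the projection onto $E^s$ along $E^c\oplus E^u$. There is $C$ such that, for every small $\delta>0$, the point $y$ has an open neighborhood $O\subset Y$ with
\[
\int(\psi\circ\chi)\,|\Pi\bar\Sigma|\,d\mu\le C\sqrt\delta\int\psi\,d\nu\qquad\text{for all }0\le\psi\in C_c(O).
\]
\end{lem}

\begin{proof}
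In this proof $C$ may depend on $\Lambda$ and $\Pi$, but not on $\delta$ or $\psi$. All estimates hold for $\ep$ small in terms of $\delta$ and $\psi$, uniformly in the indices $j,k$.

\emph{Step 1. Choice of the neighborhood.}
Since $\Lambda$ is simple, there are $\tau\ge1$ and $\beta\ge2$ such that $g:=\phi_{-\tau}$ satisfies, on $\Lambda$,
\begin{equation}\label{eq:gap}
|Dg\,\zeta|\ge(\beta+1)|\zeta|\quad(\zeta\in E^s),\qquad|Dg\,\zeta|\le(\beta-1)|\zeta|\quad(\zeta\in E^c\oplus E^u).
\end{equation}
Let $C_0-2$ be a Lipschitz constant of $g$ near $\Lambda$. Choose $r>0$ with $C_0r<1/4$, so small that $Dg$ and $\Pi$ oscillate by at most $\delta^2$ on every ball of radius $C_0r$ centered on $\Lambda$.

As $g|_\Lambda$ has zero entropy, there are $\ell\ge1$ and a finite set $\mathcal D\subset\Lambda$ with $\log\#\mathcal D\le\delta^4\ell$, such that every orbit segment of length $\ell$ in $\Lambda$ is $r/2$-close to one starting in $\mathcal D$. By continuity, there is $r'\in(0,r)$ such that every sequence $z_0,\dots,z_{\ell-1}$ with $\dist(z_0,\Lambda)<r'$ and $|z_{j+1}-gz_j|<r'$ is $r$-close to an orbit segment starting in $\mathcal D$. By the last assertion of Lemma~\ref{lem:bounds} and compactness, we can choose $O$ so that
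\[
\dist\big((x,Dv^\ep(x)),\Lambda\big)<r'\qquad\text{if }\chi(x)\in O\text{ and $\ep$ is small}.
\]

\emph{Step 2. Discretization.}
We may assume $\int\psi\,d\hat\mu>0$. Put
\[
\hE[\,\cdot\,]:=\frac{\E[\psi(\chi(X_0))\,\cdot\,]}{\E\,\psi(\chi(X_0))},\qquad\Gamma:=\frac{\int\psi\,d\nu}{\int\psi\,d\hat\mu}\ge1 .
\]
The weight depends only on $X_0$, so $W$ is still a Brownian motion. Suppose that $\Xi_0$ is a functional of the path with $\E|\Xi_0|^2$ bounded in $\ep$, and let $\Xi_t$ be the same functional of the path shifted by $t$. Then
\begin{equation}\label{eq:shift}
\hE\,\Xi_t=\hE\,\Xi_0+o(1)\qquad\text{uniformly for }t\le T_\ep .
\end{equation}
To see this, replace $\psi(\chi(X_0))$ by $\psi(\chi(X_t))$, using Lemma~\ref{lem:slow} and the Cauchy--Schwarz inequality. Then use the Markov property and \eqref{eq:density}.

Let $N$ be a multiple of $\ell$ with $N\sim\ep^{-1/5}$, so that $2N\tau\le T_\ep$. For $0\le j<2N$, let $\cF_j$ be the $\sigma$-field of the path up to time $j\tau$, and set
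\begin{gather*}
z_j:=Z_{j\tau},\qquad\zeta_j:=\ep^{-1/2}(z_{j+1}-gz_j),\\
m_j:=\sqrt2\int_0^\tau D\phi_{t-\tau}(\phi_{-t}z_j)\,\Sigma_{j\tau+t}\,dW_{j\tau+t}.
\end{gather*}
By \eqref{eq:Z}, the process $U_t=\ep^{-1/2}(Z_t-\phi_{-t}Z_0)$ solves
\[
dU_t=\big(-B_tU_t+O(\sqrt\ep)\big)\,dt+\sqrt2\,\Sigma_t\,dW_t,
\]
where $B_t$ is the average of $D\mathcal X$ on the segment from $\phi_{-t}Z_0$ to $Z_t$. By \eqref{eq:close}, $\E\sup_{t\le\tau}|U_t|^2\le C$, and $\sup_{t\le\tau}|B_t-D\mathcal X(\phi_{-t}Z_0)|\to0$ in $L^2$. Gronwall's inequality gives $\E|\zeta_0-m_0|\to0$. By \eqref{eq:density}, $\hE|\zeta_j-m_j|=o(1)$, and $\hE|\zeta_j|^2+\hE|m_j|^2$ is bounded by a constant depending on $\psi$.

The definition of $\nu$ gives $\hE\int_0^\tau|\Sigma_t|^2dt+\hE|m_0|^2\le C\Gamma$. So \eqref{eq:shift} yields
\begin{equation}\label{eq:moments}
\hE|\zeta_j|\le C\Gamma,\qquad\hE\big[|m_j|\one_{\{|m_j|>1/\delta\}}\big]\le C\delta\Gamma .
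\end{equation}

\emph{Step 3. Conditioning on the itinerary.}
Let $G$ be the event that $\dist(z_j,\Lambda)<r'$ and $\sqrt\ep|\zeta_j|<r'$ for all $j<2N$. By Lemma~\ref{lem:slow}, Chebyshev's inequality and $N\ep\to0$, we have $\hE\one_G\to1$. On $G$, choose measurably a sequence $\omega=(\gamma_j)_{j<2N}$ in $\Lambda$ with $|z_j-\gamma_j|<r$, made of $2N/\ell$ orbit segments starting in $\mathcal D$. Off $G$, give $\omega$ one extra value. Then $\omega$ ranges over a set of at most $e^{3N\delta^4}$ elements. Put
\[
\cG_j:=\cF_j\vee\sigma(\omega),\qquad e_j:=\hE\big|\hE[\zeta_j\mid\cG_j]\big| .
\]
We claim that
\begin{equation}\label{eq:drift}
\sum_{j<2N}e_j\le CN\delta\Gamma .
\end{equation}

Let $m_j'$ be $m_j\one_{\{|m_j|\le1/\delta\}}$ minus its conditional expectation given $\cF_j$. Then $|m_j'|\le2/\delta$. Since $\hE[m_j\mid\cF_j]=0$, Step~2 gives $\hE|\zeta_j-m_j'|\le C\delta\Gamma$. For each value $\iota$ of $\omega$ there are $\cF_j$-measurable vectors $a_j^\iota$, of length at most $1$, such that $|\hE[m_j'\mid\cG_j]|=a_j^\omega\cdot\hE[m_j'\mid\cG_j]$. Thus
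\[
\sum_{j<2N}\hE\big|\hE[m_j'\mid\cG_j]\big|=\hE\sum_{j<2N}a_j^\omega\cdot m_j'\le\hE\max_\iota\sum_{j<2N}a_j^\iota\cdot m_j' .
\]
For fixed $\iota$, the last sum is a martingale with increments bounded by $2/\delta$. By the Azuma--Hoeffding estimate, $\hE\exp(s\sum_ja_j^\iota\cdot m_j')\le\exp(4Ns^2/\delta^2)$. Summing over $\iota$ and using Jensen's inequality, we bound the expected maximum by $3N\delta^4/s+4Ns/\delta^2$. For $s=\delta^3$ this is $7N\delta$, which proves \eqref{eq:drift}.

\emph{Step 4. The noise has a small component along $E^s$.}
All random variables defined in this step are set to $0$ off $G$. Put $\alpha_j:=z_j-\gamma_j$ and $\Pi_j:=\Pi(\gamma_j)$. On $G$, we have $|g\gamma_j-\gamma_{j+1}|<C_0r$, so $|\Pi_{j+1}-\Pi(g\gamma_j)|\le\delta^2$. Moreover,
\[
\alpha_{j+1}=Dg(\gamma_j)\alpha_j+R_j(\alpha_j)+\sqrt\ep\,\zeta_j,
\]
where the map $R_j$ is determined by $\omega$ and is $\delta^2$-Lipschitz on $B(0,r)$.

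Fix $k<N$. Let a bar denote subtraction of the conditional expectation given $\cG_k$. Then $\bar\alpha_k=0$ and, for $k\le j<k+N$,
\begin{equation}\label{eq:rec}
\bar\alpha_{j+1}=Dg(\gamma_j)\bar\alpha_j+\overline{R_j(\alpha_j)}+\sqrt\ep\,\bar\zeta_j .
\end{equation}
The first two terms on the right are $\cG_j$-measurable. Comparing $R_j(\alpha_j)$ with $R_j(\hE[\alpha_j\mid\cG_k])$ gives $\hE|\overline{R_j(\alpha_j)}|\le2\delta^2\hE|\bar\alpha_j|$. Also, $\hE|\hE[\bar\zeta_j\mid\cG_j]|\le2e_j$. Set
\[
u_j:=\hE|\Pi_j\bar\alpha_j|,\qquad s_j:=\hE|(I-\Pi_j)\bar\alpha_j| .
\]
Apply $\Pi_{j+1}$ to \eqref{eq:rec}, condition on $\cG_j$, and use Jensen's inequality. Then apply $I-\Pi_{j+1}$ to \eqref{eq:rec} and use \eqref{eq:moments}. By \eqref{eq:gap} and the invariance of the splitting, we obtain
\begin{align*}
u_{j+1}&\ge(\beta+1)u_j-C\delta^2(u_j+s_j)-C\sqrt\ep\,e_j,\\
s_{j+1}&\le(\beta-1)s_j+C\delta^2(u_j+s_j)+C\sqrt\ep\,\Gamma .
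\end{align*}
For small $\delta$, the numbers $w_j:=u_j-\delta s_j$ therefore satisfy
\[
w_{j+1}\ge\beta w_j-C\sqrt\ep\,(e_j+\delta\Gamma).
\]
Since $w_{k+N}\le C$ and $\beta\ge2$, it follows that
\[
w_{k+1}\le C2^{-N}+C\sqrt\ep\sum_{j=k+1}^{k+N-1}2^{k-j}(e_j+\delta\Gamma).
\]
On the other hand, $\bar\alpha_{k+1}=\sqrt\ep\,\bar\zeta_k$, so
\[
w_{k+1}\ge\sqrt\ep\,\big(\hE[\one_G|\Pi_{k+1}\zeta_k|]-Ce_k-C\delta\Gamma\big).
\]
Combine these two bounds, average over $k<N$, and use \eqref{eq:drift} and $2^{-N}=o(\sqrt\ep)$. We get
\[
\frac1N\sum_{k<N}\hE\big[\one_G|\Pi_{k+1}\zeta_k|\big]\le C\delta\Gamma .
\]
On $G$, we have $|\Pi_{k+1}-\Pi(gz_k)|\le\delta^2$. By Step~2, replacing $\zeta_k$ by $m_k$ and removing $\one_G$ costs $o(1)$. So \eqref{eq:shift} gives
\begin{equation}\label{eq:noise}
\hE|\Pi(gz_0)m_0|\le C\delta\Gamma .
\end{equation}

\emph{Step 5. Conclusion.}
Write $\Pi(gz_0)m_0=\int_0^\tau\Theta_t\,dW_t$, where
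\[
\Theta_t:=\sqrt2\,\Pi(gZ_0)D\phi_{t-\tau}(\phi_{-t}Z_0)\Sigma_t .
\]
Let $\mathcal I:=\int_0^\tau|\Theta_t|^{-1}\Theta_t\,dW_t$, with integrand $0$ where $\Theta_t=0$. Then $\hE|\mathcal I|^4\le C$. By It\^o's isometry, the bound $|\mathcal I|\le\delta^{-1/2}+\delta^{1/2}|\mathcal I|^2$, and \eqref{eq:noise},
\[
\hE\int_0^\tau|\Theta_t|\,dt=\hE\big[\Pi(gz_0)m_0\cdot\mathcal I\big]\le C\sqrt\delta\,\Gamma .
\]
On $\Lambda$, the projections commute with $D\phi_t$. Hence, after shrinking $O$, we have
\[
|\Pi(\phi_{-t}Z_0)\Sigma_t|\le C|\Theta_t|+\delta|\Sigma_t|\qquad\text{if }\chi(X_0)\in O\text{ and }t\le\tau .
\]
By \eqref{eq:close} and \eqref{eq:shift}, $\hE|\Pi(\phi_{-t}Z_0)\Sigma_t|=\hE|\Pi(Z_0)\Sigma_0|+o(1)$, uniformly for $t\le\tau$. Thus $\hE|\Pi(Z_0)\Sigma_0|\le C\sqrt\delta\,\Gamma$. Finally, $(\psi\circ\chi)\Pi\Sigma\,\theta\rightharpoonup(\psi\circ\chi)\Pi\bar\Sigma\,\mu$, and total variation is lower semicontinuous.
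\end{proof}

The splittings over different fibers need not be related, and each fiber may be $\mu$-null. A countability argument deals with this.

\begin{lem}\label{lem:ae}
For $\mu$-almost every $z$, the graph of $\bar M(z)$ lies in $E^c(z)\oplus E^u(z)$, where the splitting is that of the set $\Lambda_y$ containing $z$.
\end{lem}

\begin{proof}
Disintegrate $\mu=\int\mu_y\,d\hat\mu(y)$, with $\mu_y$ carried by $\Lambda_y$. Let $\rho$ be the density of the absolutely continuous part of $\nu$ with respect to $\hat\mu$. Take a countable base of $Y$ and a countable dense set of continuous matrix-valued functions on $\tA$. Consider the triples $(O',\Pi',s)$, with $O'$ and $\Pi'$ from these families and $s>0$ rational, such that
\[
\int(\psi\circ\chi)|\Pi'\bar\Sigma|\,d\mu\le s\int\psi\,d\nu\qquad\text{for all }0\le\psi\in C_c(O').
\]
For each such triple, $\int|\Pi'\bar\Sigma|\,d\mu_y\le s\rho(y)$ for $\hat\mu$-almost every $y\in O'$.

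Fix $y$ outside these countably many null sets, with $\rho(y)<\infty$ and $|\bar\Sigma|\le C$ $\mu_y$-almost everywhere. Almost every $y$ qualifies, by Lemma~\ref{lem:riccati}. Let $\Pi$ be as in Lemma~\ref{lem:stable}. That lemma, the boundedness of $\bar\Sigma$, and $\hat\mu\le\nu$ provide, for every rational $s>0$, such a triple with $y\in O'$ and $|\Pi'-\Pi|\le s$ on $\tA$. Hence $\int|\Pi\bar\Sigma|\,d\mu_y\le s(\rho(y)+C)$. Let $s\to0$.
\end{proof}

\subsection{The center directions}\label{sec:center}

\begin{proof}[Proof of Proposition {\rm\ref{prop:hess}}]
We show that $P=0$. By \eqref{eq:growth}, the rank of $P$ does not decrease under $\phi_1$. Since $\mu$ is invariant, the rank is constant along almost every orbit of $\phi_1$. Fix $z$ such that this, Lemma~\ref{lem:riccati} and Lemma~\ref{lem:ae} hold along its whole $\phi_1$-orbit.

The flow preserves the symplectic form. Letting $t\to-\infty$, we see that $E^u$ is symplectically orthogonal to $E^c\oplus E^u$. The graph of $\bar M(z)$ is Lagrangian and lies in $E^c\oplus E^u$, so it contains $E^u$. Let $(\xi_0,\bar M(z)\xi_0)\in E^u(z)$, and let $(\xi(t),\pi(t))$ be its image under $D\phi_t$. The linearized equations give $\frac d{dt}(\xi\cdot\pi)=\cQ(\xi,\dot\xi)$. Since $(\xi,\pi)$ decays exponentially as $t\to-\infty$, identity \eqref{eq:Sid} yields
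\[
\bar M(z)[\xi_0]=\int_{-\infty}^0\cQ(\xi,\dot\xi)\,dt\ge S(z)[\xi_0].
\]
As $P\ge0$, it follows that $P(z)\xi_0=0$. So $P$ vanishes on the first components of vectors in $E^u$, at every point of the $\phi_1$-orbit of $z$.

Put $P_k:=P(\phi_kz)$ and $B_k:=J_k(z)^TP_kJ_k(z)$. Decompose $(\xi,S(z)\xi)$ along $E^u$ and $E^s\oplus E^c$. The first part does not contribute to $B_k[\xi]$, and the second grows subexponentially. Therefore $|B_k|\le e^{o(k)}$. By \eqref{eq:growth},
\[
B_{k+1}\ge J_k^TP_k^{1/2}(I+cP_k)P_k^{1/2}J_k\ge B_k .
\]
The matrices $B_k$ have equal ranks, hence a common kernel. On its orthogonal complement they are positive definite, and $P_k^{1/2}J_k$ maps this complement isomorphically onto the range of $P_k$. Taking determinants on this complement gives
\[
\det B_{k+1}\ge\det(I+cP_k)\,\det B_k .
\]
Thus $k^{-1}\sum_{j<k}\log\det(I+cP(\phi_jz))\to0$ for almost every $z$. By dominated convergence and invariance, $\int\log\det(I+cP)\,d\mu=0$. Hence $P=0$.
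\end{proof}

\section{The supercritical case}\label{sec:super}

\begin{proof}[Proof of Corollary {\rm\ref{cor:super}}]
For $f=0$, the proof of Lemma~\ref{lem:bounds} works for any $0<\lam\le\ep$. It gives $|Du^\ep|\le C$ and $|\lam_\ep u^\ep|\le C\ep$. Along a subsequence, $z^\ep:=u^\ep-u^\ep(0)$ converges uniformly to a subsolution $z$, and $\lam_\ep u^\ep/\ep$ converges uniformly to a constant $k$.

For each $\eta>0$, the function $z^\ep$ solves \eqref{eq:main} with $f$ replaced by $\eta z^\ep-\lam_\ep u^\ep/\ep$, which tends uniformly to $\eta z-k$. Approximate $\eta z-k$ by smooth functions. The comparison principle and Theorem~\ref{thm:main} give
\[
z(x)=\inf_{\mu\in\cM}\int\left(d(y,x)+z(y)+\frac{\kappa(y)-k}\eta\right)d\mu(y)\qquad\text{for all }\eta>0 .
\]
Multiplying by $\eta$ and letting $\eta\to0$, we find $k=\kappa_*$.

Now fix $x$, and let $\mu_\eta$ attain the infimum up to an error $\eta$. Then $\int\kappa\,d\mu_\eta\to\kappa_*$ as $\eta\to0$, and any weak limit $\mu$ of $\mu_\eta$ satisfies $z(x)\ge\int(d(y,x)+z(y))\,d\mu(y)$. If $y$ is in the static class of $y_0$, then $z(y)=z(y_0)+d(y_0,y)$. So the additional hypothesis gives $z(x)\ge z(y_0)+d(y_0,x)$. The opposite inequality holds because $z$ is a subsolution.
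\end{proof}

\section{The one-dimensional case}\label{sec:1d}

\begin{proof}[Proof of Theorem {\rm\ref{thm:1d}}]
Let $p_0(x)$ be the minimizer of $H(x,\cdot)$, and put $V(x):=-H(x,p_0(x))\ge0$. Then $p_0\in C^1$ and $V\in C^2$. Let $p_-\le p_+$ be the zeros of $H(x,\cdot)$. The subsolutions are the Lipschitz functions $w$ with $p_-\le w'\le p_+$.

The equilibria in $\tA$ lie over $Z:=\{V=0\}$. At such an equilibrium put $h:=H_{pp}$ and $a:=(hV'')^{1/2}$. The eigenvalues are $\pm a$, and
\[
p_0'=-H_{px}/h,\qquad\kappa=p_0'+a/h .
\]
Let $Z_0:=\{y\in Z:V''(y)=0\}$. This compact set contains all nonisolated points of $Z$, and the linearization is nilpotent there.

\emph{Step 1. Reduction.}
If $Z=\emptyset$, then $\tA$ is a periodic orbit. If $V\equiv0$, then $\tA$ consists of equilibria with nilpotent linearization. In both cases (B) holds.

Suppose next that $\int p_-<0<\int p_+$. A convex combination of $p_-$ and $p_+$ with mean zero gives a subsolution $w$ that is strict off $Z$, so $\cA=Z$. If $V\not\equiv0$ on each of the two arcs between $x$ and $y$, we can perturb $w$ to change $w(x)-w(y)$. Then $x$ and $y$ lie in different static classes. So each class is a point or is contained in $Z_0$, and (B) holds again.

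After a reflection, it remains to treat the case $\int p_+=0$, $\emptyset\ne Z\ne\T$. Up to constants, the only subsolution is then the primitive $u$ of $p_+$. By (W4), $u\in C^{1,1}$ and $\cA=\T$. The Mather measures are the probability measures on $Z$, and
\[
d(y,x)=u(x)-u(y),\qquad v^*=u+k_1,\qquad k_1:=\min_Z(\kappa-u).
\]
Along a subsequence, $v^\ep\to u+k'$ for a constant $k'$, and $k'\le k_1$ by Proposition~\ref{prop:upper}. We must identify $k'$.

Put $b_0:=H_p(x,p_+)\ge0$ and $F:=u''-u$. Both are $C^1$ off $Z$, and $b_0$ is Lipschitz. As $x\to y\in Z$ with $x\notin Z$, Taylor's formula and $u''=-H_x/H_p$ give
\[
b_0=(1+o(1))\sqrt{2h(y)V},\qquad u''=V'/b_0+p_0'(y)+o(1).
\]
If $y\notin Z_0$, then $b_0\sim a|x-y|$, and $F$ has the one-sided limits $F^\pm=(p_0'\pm a/h-u)(y)$. If $y\in Z_0$, then $b_0=o(|x-y|)$, and $V\ge0$ implies $(V')^2=o(V)$. Since $u''=p_0'$ almost everywhere on $Z$, the essential limit of $F$ at $y\in Z_0$ is $(\kappa-u)(y)$.

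\emph{Step 2. A comparison.}
Let $k\in\R$ and $\delta>0$. For periodic Lipschitz functions $q=q_\ep$ with $\sqrt\ep|q|\le C$, put
\begin{align*}
\cE[q]&:=\ep^{-1}H(x,p_++\ep q)-\ep q'-F+k\\
&\phantom{:}=b_0q+\tfrac12H_{pp}(x,p_+)\,\ep q^2-\ep q'-F+k+o(1).
\end{align*}
The function $\varphi:=(v^\ep)'-p_+-\ep q$ satisfies $\int\varphi=-\ep\int q$ and
\[
\ep\varphi'-c_\ep\varphi=\ep\,(v^\ep-u-k+\cE[q]),\qquad c_\ep:=\int_0^1H_p(x,p_++\ep q+s\varphi)\,ds .
\]
By Lemma~\ref{lem:bounds}, $c_\ep\to b_0$ uniformly, so $\int c_\ep>0$ for small $\ep$. By variation of constants, if the right-hand side has a strict sign, then the periodic solution $\varphi$ has the opposite sign. Consequently, if the hypotheses below hold for all small $\ep$, then
\begin{equation}\label{eq:compare}
\begin{aligned}
\cE[q]\le\delta\ \text{ and }\ \textstyle\int q\ge0\quad&\Longrightarrow\quad k'\ge k-\delta,\\
\cE[q]\ge-\delta\ \text{ and }\ \textstyle\int q\le0\quad&\Longrightarrow\quad k'\le k+\delta .
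\end{aligned}
\end{equation}

\emph{Step 3. Construction of $q$.}
Fix $k<k_1$. Choose an open set $U_0\supset Z_0$, empty if $Z_0$ is empty, such that $\partial U_0\cap Z=\emptyset$ and $F-k$ has a positive essential lower bound on $U_0$. On $U_0$, let $q_0:=\sigma/(b_0+\sqrt\ep)$. If the constant $\sigma>0$ is small, then $\cE[q_0]\le0$ there for small $\ep$. Off $Z$, let $q_*:=(F-k)/b_0$. Then $\cE[q_*]\to0$ locally uniformly.

The set $Z\setminus U_0$ consists of finitely many points $x_i$. At $x_i$, let $\nu:=h(F^+-k)/(2a)>0$, and define
\[
I(t):=\int_0^\infty s^{\nu-1}e^{-ats-as^2/2}\,ds,\qquad Q(t):=\frac2h\left(a\min\{t,0\}-\frac{I'(t)}{I(t)}\right).
\]
Integration by parts gives $I''=atI'+a\nu I$. Hence
\[
a|t|Q+\tfrac h2Q^2-Q'=F^\pm-k\qquad\text{for }\pm t>0 .
\]
By Laplace's method, $a|t|Q(t)\to F^\pm-k$ as $t\to\pm\infty$, and then $Q'\to0$ at infinity. Let $q_i(x):=\ep^{-1/2}Q((x-x_i)/\sqrt\ep)$. On a small neighborhood $U_i$ of $x_i$, we have $|\cE[q_i]|\le\delta/2$ for small $\ep$.

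Glue $q_0$, the $q_i$ and $q_*$ by a partition of unity that is subordinate to $U_0$, the $U_i$ and $\T\setminus Z$ and is locally constant near $Z$. On the overlaps, each piece is bounded and $\ep$ times its derivative tends to $0$. So $\cE$ of the glued function $q$ is the corresponding convex combination, up to $o(1)$. Thus $\cE[q]\le\delta$, and $|\cE[q]|\le\delta$ if $Z_0=\emptyset$.

The piece $q_*$ contributes $O(1)$ to $\int q$, and the piece $q_i$ contributes
\[
|\log\ep|\left(\frac{p_0'(x_i)-u(x_i)-k}{a_i}+o(1)\right).
\]
If $Z_0\ne\emptyset$, the contribution of $q_0$ divided by $|\log\ep|$ tends to $+\infty$, because $b_0=o(|x-y|)$ at $y\in Z_0$. Then \eqref{eq:compare} gives $k'\ge k-\delta$, and so $k'=k_1$.

If $Z_0=\emptyset$, let $k_2$ be the average of the numbers $p_0'(x_i)-u(x_i)$ with weights $1/a_i$. For $k\ne k_2$ and small $\ep$, the sign of $\int q$ is that of $k_2-k$. Taking $k<\min\{k_1,k_2\}$ in \eqref{eq:compare} gives $k'\ge\min\{k_1,k_2\}$. If $k_2<k_1$, taking $k\in(k_2,k_1)$ gives $k'\le k_2$. Hence $k'=\min\{k_1,k_2\}$, which is the stated formula.
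\end{proof}

\begin{rem}
For $n\ge2$ we do not prove convergence for Tonelli Hamiltonians that satisfy neither (A) nor (B). In particular, static classes of positive entropy are not covered. Theorem~\ref{thm:mech} also gives no rate, and it does not describe the smaller discount scales at which wells with $\kappa=0$ begin to compete with each other.
\end{rem}

\appendix
\section{Some known results}\label{app}

Let $H$ be a $C^2$ Tonelli Hamiltonian with critical value $0$. For (W1)--(W3), see \cite{CIbook,FS,Bernard}.

\begin{enumerate}
\item[(W1)] The Aubry set $\tA$ is a nonempty compact invariant subset of $\{H=0\}$, and its orbits minimize the action. Every subsolution is differentiable at each $y\in\cA$, with gradient $p(y)$.

\item[(W2)] A compactly supported invariant probability measure is carried by $\tA$ if and only if its action $\int(p\cdot H_p-H)\,d\mu$ is zero.

\item[(W3)] The function $d$ is Lipschitz and satisfies the triangle inequality. A function $w$ is a subsolution if and only if $w(x)-w(y)\le d(y,x)$ for all $x,y$. For $y\in\cA$, the set $\{x\in\T^n:d(x,y)+d(y,x)=0\}$ is contained in $\cA$ and is called the static class of $y$. Its lift to $\tA$ is compact and invariant.

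\item[(W4)] The $C^{1,1}$ subsolutions are uniformly dense in the set of subsolutions, and one of them is strict off $\cA$ \cite[Theorems A and B]{Bernard}.

\item[(W5)] For fixed $T$, the infimum in \eqref{eq:S} is a quadratic form, which decreases as $T\to\infty$. The limit $S$ is a bounded Borel function on $\tA$, and its graph is invariant under $D\phi_t$. Equivalently, $\frac d{dt}S+\cR(S)=0$ along orbits. See \cite{CI,Arnaud}. The construction needs only continuous coefficients in the linearized system \cite[Chapter XI]{Hartman}.
\end{enumerate}

\end{document}
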